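\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{qn}{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\lem@dummy}{}
\DeclareMathOperator{\sinl}{sl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Infinitely many modular curves of genus three]{A field with infinitely many modular curves of genus three}
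\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic zero. A curve over $k$ is called $k$-modular if it is covered over $k$ by $X_1(N)$ for some $N$. Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen asked whether, for every $k$ and every $g\geq 2$, the $k$-modular curves of genus $g$ fall into finitely many $k$-isomorphism classes. In this paper we show that the answer is no. We construct an abelian extension $k$ of $\bQ(i)$ over which the quartics $X^4+Y^4=pZ^4$, for the primes $p\equiv 5\bmod 16$, are modular and pairwise non-isomorphic. The coverings are given by explicit theta series of weight one, whose coefficients lie in division fields of the lemniscate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SecIntro}

Let $k$ be a field of characteristic zero. By a curve over $k$ we mean a smooth, projective and geometrically integral one. For a positive integer $N$, let $X_1(N)$ be the modular curve over $\bQ$, in the model whose rational functions are the modular functions for $\Gamma_1(N)$ with rational $q$-expansion. Put $K=\bQ(i)$ and $\cO=\bZ[i]$, and write $\Nm(\lambda)=|\lambda|^2$. An element of $\cO$ is called odd if its norm is odd, and primary if it is congruent to $1$ modulo $2+2i$. Algebraic extensions of $\bQ$ are taken inside $\bC$.

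A curve $V$ over $k$ is said to be \emph{$k$-modular} if there is a nonconstant $k$-morphism $X_1(N)_k\to V$ for some $N$. Every elliptic curve over $\bQ$ is $\bQ$-modular, so there are infinitely many such curves of genus one. In genus at least two, the theorem of de Franchis and Severi leaves only finitely many possibilities for each fixed $N$. Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen conjectured that, for $k=\bQ$ and a fixed genus, finiteness persists when $N$ varies \cite[Conjecture 1.1]{BGGP}. They also raised the following problem.

\begin{qn}[{\cite[Question 1.12]{BGGP}}]
Let $k$ be any field of characteristic zero and let $g\geq 2$. Are there only finitely many $k$-modular curves of genus $g$, up to $k$-isomorphism?
\end{qn}

We answer this question in the negative. The work divides into three tasks:
\begin{enumerate}
\item\label{TaskIdentity} Prove a quartic relation among three $q$-series which depend on an auxiliary complex parameter.
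\item\label{TaskField} Evaluate (\ref{TaskIdentity}) at a division point of $\bC/\cO$, and control the field generated by the coefficients.
\item Deduce from (\ref{TaskField}) that certain twists of the Fermat quartic are modular over fields which are too small to trivialize them.
\end{enumerate}

The first two tasks lead to the following parametrizations.

\begin{thm}[Theorem \ref{ThmParam}]\label{ThmIntroParam}
Let $p\equiv 5\bmod 16$ be a prime and let $\varpi\in\cO$ be a primary element of norm $p$. There is an abelian extension $K_\varpi/K$ of odd degree $(p-1)/4$ over which $X_1(256p^2)$ covers the curve
\[
X^4-Y^4=-2\varpi Z^4.
\]
\end{thm}

Letting $p$ vary, we obtain the counterexamples.

\begin{thm}[Theorems \ref{ThmRational} and \ref{ThmOdd}]\label{ThmIntroMain}
\leavevmode
\begin{enumerate}
\item There is an abelian extension $k/K$ such that the genus three curves
\[
X^4+Y^4=pZ^4\qquad (p\equiv 5\bmod 16\ \text{a prime})
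\]
are all $k$-modular, and no two of them are isomorphic over $k$.
\item Let $K^{\odd}$ be the composite of the finite abelian extensions of $K$ of odd degree. For every finitely generated field extension $k$ of $K^{\odd}$, there are infinitely many $k$-isomorphism classes of $k$-modular curves of genus three.
\end{enumerate}
\end{thm}

It also follows that the number of $k$-modular curves of genus three has no bound which is uniform in the number field $k$ (Corollary \ref{CorNumberFields}). We stress that the fields in Theorem \ref{ThmIntroMain} have infinite degree over $\bQ$, and that all our curves become isomorphic over $\bar{\bQ}$. The theorem therefore says nothing about the conjecture over $\bQ$, nor about the Question for a fixed number field or an algebraically closed field. We treat only genus three.

The earlier results on this problem point towards finiteness. Call a $\bQ$-modular curve new if, for some covering, its regular differentials pull back to the new subspace. Gonz\'alez-Jim\'enez and Gonz\'alez \cite{GG} proved that there are finitely many new curves of genus two. This was extended to every genus $g\geq2$ in \cite[Theorem 1.3]{BGGP}, and non-hyperelliptic curves of genus three were studied further in \cite{GO}. For curves which need not be new, \cite[Theorem 1.5]{BGGP} gives finiteness under restrictions on $N$, for instance when $N$ is a prime power. The closest result over a general field is \cite[Theorem 9.1]{BGGP}: if the curves $X_1(N)$ are replaced by the Fermat curves, then the Question has an affirmative answer for every $k$ and every $g\geq 2$. Thus the two towers behave differently.

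We now sketch the proof. Let $\wp$ and $\sigma$ be the Weierstrass functions of the lattice $\cO$, and put $e=\wp(1/2)$. To $z\in\bC$ we attach three series $A_z$, $B_z$, $C_z$ of the shape
\[
\sum_{\lambda}(\text{root of unity})\cdot f(\lambda z)\,q^{\Nm(\lambda)},
\]
where $\lambda$ runs over a class of $\cO$ modulo $2\cO$, and $f$ is a sigma function multiplied by a Gaussian factor. Squaring them with the help of the addition formulas, and using the symmetry $\lambda\mapsto i\lambda$, we find
\[
A_z^4-B_z^4=2e^2C_z^4
\]
(Theorem \ref{ThmIdentity}).

Next we take $z=\bar{\varpi}/\varpi$. The coefficients then become periodic in $\lambda$, so the three series are modular forms of weight one. Put $x_\varpi=e^2/\wp(z)^2$ and $K_\varpi=K(x_\varpi)$. We show that $A_z$ and $B_z$ have coefficients in $K_\varpi$, whereas $\sqrt{e}\,C_z$ has coefficients in $K_\varpi$ after division by a fourth root of $x_\varpi$ (Proposition \ref{PropRational}). So the covering descends to $K_\varpi$ once its target is twisted by $x_\varpi$. When $p\equiv 5\bmod 16$, a theorem of Eisenstein shows that $x_\varpi$ equals $-\varpi$ up to a fourth power. Since $[K_\varpi:K]$ is odd, the twists stay distinct over the composite of all the fields $K_\varpi$.

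The ingredients have classical antecedents. Series of the above shape occur as Fourier--Jacobi expansions of theta constants on the complex $2$-ball attached to $\bZ[i]$; see Resnikoff--Tai \cite{RT} and Matsumoto \cite{Mat}. The quartic identity is of the type of Riemann's theta relations, and we prove it by the usual method of theta functions of the second order. Maps from ball quotients onto curves are studied by Deraux \cite{Der}. The normalization which makes theta values at division points algebraic is the one used by Shimura \cite{Shi76}. We do not rely on the results of these four papers, and give direct proofs of what is needed.

In \S\ref{SecModular} we recall two facts on $q$-expansions. In \S\ref{SecElliptic} we collect the addition and multiplication formulas for the lattice $\cO$. The quartic identity is the subject of \S\ref{SecIdentity}, and its coefficients at division points are studied in \S\ref{SecDivision}. Theorems \ref{ThmIntroParam} and \ref{ThmIntroMain} are proved in \S\ref{SecMain}.

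\section{Modular curves and $q$-expansions}\label{SecModular}

We write $q=\exp(2\pi i\tau)$, with $\tau$ in the upper half plane.

\subsection{Fields of definition}

Our model of $X_1(N)$ is that of \cite[\S3.1]{BGGP}. The field $\bC(X_1(N))$ is the field of modular functions for $\Gamma_1(N)$, and $\bQ(X_1(N))$ consists of those whose expansion lies in $\bQ((q))$.

\begin{lem}\label{LemQExp}
Let $k$ be a subfield of $\bC$. A modular function for $\Gamma_1(N)$ whose expansion lies in $k((q))$ belongs to $k(X_1(N))$.
\end{lem}
\begin{proof}
The group $\Aut(\bC/k)$ acts on $\bC(X_1(N))$ through the $\bQ$-structure, with fixed field $k(X_1(N))$. It acts on $\bC((q))$ through the coefficients. The injection $\bC(X_1(N))\to\bC((q))$ is equivariant, because it is so on the subfields $\bC$ and $\bQ(X_1(N))$, which generate the source. The lemma follows.
\end{proof}

\subsection{Binary theta series}

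We use the following classical theorem of Hecke.

\begin{lem}\label{LemHecke}
Let $M$ be a positive integer and let $\Phi:\cO\to\bC$ be periodic modulo $M\cO$. Then $\sum_{\lambda\in\cO}\Phi(\lambda)q^{\Nm(\lambda)}$ is a modular form of weight one for $\Gamma_1(4M^2)$.
\end{lem}
\begin{proof}
By linearity we may assume that $\Phi$ is the characteristic function of a class $r+M\cO$. Identify $\cO$ with $\bZ^2$. The series is then the theta series of \cite[Proposition 2.1]{Shi73} for the matrix $2M^2I_2$, the modulus $2M^2$ and the vector $2Mr$. By that proposition it transforms with weight one and trivial multiplier under the elements of $\Gamma_1(4M^2)$ whose upper right entry is even. It is also invariant under $\tau\mapsto\tau+1$, and these elements together generate $\Gamma_1(4M^2)$.
\end{proof}

\section{Elliptic functions of the Gaussian lattice}\label{SecElliptic}

For the standard properties of the Weierstrass functions we refer to \cite[Ch.~XX]{WW}.

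\subsection{Sigma functions}\label{SubsecSigma}

Let $\wp$ and $\sigma$ be the Weierstrass functions of $\cO$ and put $e=\wp(1/2)$. The letter $e$ always has this meaning, and the exponential function is written $\exp$. We have $\wp(iu)=-\wp(u)$ and $\sigma(iu)=i\sigma(u)$. Hence $\wp(i/2)=-e$, $\wp((1+i)/2)=0$, $e\neq0$ and
\begin{equation}\label{EqnWeierstrass}
(\wp')^2=4\wp^3-4e^2\wp.
\end{equation}

Put $e_0=0$ and $e_1=e$. The zeros of $\wp-e_j$ are double, so there is a unique entire function $\sigma_j$ with
\[
\sigma_j^2=(\wp-e_j)\sigma^2,\qquad \sigma_j(0)=1\qquad(j=0,1).
\]
By uniqueness, both functions are even and $\sigma_0(iu)=\sigma_0(u)$.

\begin{lem}\label{LemQuasi}
Let $f\in\{\sigma,\sigma_0,\sigma_1\}$. For $w\in\cO$ we have
\[
f(u+w)=\psi_f(w)\exp\left(\pi\bar{w}u+\pi|w|^2/2\right)f(u),
\]
where $\psi_f(w)=\pm1$ depends only on $w\bmod 2\cO$ and equals $1$ for $w\in2\cO$. Moreover $\psi_{\sigma_0}(iw)=\psi_{\sigma_0}(w)$.
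\end{lem}
\begin{proof}
The quasi-periods of $\cO$ satisfy $\eta(i)=-i\eta(1)$, so Legendre's relation gives $\eta(w)=\pi\bar{w}$. For $f=\sigma$ the assertion is thus the usual transformation law, with $\psi_\sigma(a+bi)=(-1)^{a+b+ab}$. The square of $\sigma_j/\sigma$ is $\cO$-periodic, so $\sigma_j/\sigma$ transforms by a character $\cO\to\{\pm1\}$. This proves the assertion for $\sigma_j$. The last statement follows from $\sigma_0(iu)=\sigma_0(u)$.
\end{proof}

\begin{dfn}
We put
\[
h(u)=\exp(-\pi|u|^2/2)\,\sigma(u),\qquad h_j(u)=\exp(-\pi|u|^2/2)\,\sigma_j(u)\quad(j=0,1),
\]
and $S=h^2$, $T=h_0^2$.
\end{dfn}

By Lemma \ref{LemQuasi}, each $f\in\{h,h_0,h_1\}$ satisfies
\begin{equation}\label{EqnQuasiH}
f(u+w)=\pm\exp\left(\pi i\im(\bar{w}u)\right)f(u)\qquad(w\in\cO),
\end{equation}
with the sign $+$ when $w\in2\cO$. In particular these functions are bounded. We also have
\begin{equation}\label{EqnRotation}
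h(iu)=ih(u),\qquad S(iu)=-S(u),\qquad T(iu)=T(u).
\end{equation}

\begin{lem}\label{LemAddition}
For all $u,v\in\bC$ we have
\begin{align*}
h(u+v)h(u-v)&=S(u)T(v)-T(u)S(v),\\
h_0(u+v)h_0(u-v)&=T(u)T(v)+e^2S(u)S(v),\\
h_1(u+v)h_1(u-v)&=T(u)T(v)-e^2S(u)S(v)-e\bigl(S(u)T(v)+T(u)S(v)\bigr).
\end{align*}
\end{lem}
\begin{proof}
Since $|u+v|^2+|u-v|^2=2|u|^2+2|v|^2$, the Gaussian factors on the two sides agree, and we may omit them. The first formula is then the classical identity
\[
\sigma(u+v)\sigma(u-v)=\sigma(u)^2\sigma(v)^2(\wp(v)-\wp(u)).
\]

For the others, fix $v\notin\frac12\cO$ and let $\omega_j$ be a half period with $\wp(\omega_j)=e_j$. The function $u\mapsto\sigma_j(u+v)\sigma_j(u-v)/\sigma(u)^2$ is even and $\cO$-periodic. Its only pole modulo $\cO$ is at $0$, with leading term $\sigma_j(v)^2u^{-2}$, and it vanishes at $v+\omega_j$. Hence it equals $\sigma_j(v)^2(\wp(u)-\wp(v+\omega_j))$. The formula for translation by a half period reads
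\[
\wp(v+\omega_j)=e_j+\frac{c_j}{\wp(v)-e_j},\qquad c_0=-e^2,\quad c_1=2e^2.
\]
Therefore
\[
\sigma_j(u+v)\sigma_j(u-v)=\sigma_j(u)^2\sigma_j(v)^2-c_j\sigma(u)^2\sigma(v)^2.
\]
For $j=0$ this is the second formula. For $j=1$ we substitute $\sigma_1^2=\sigma_0^2-e\sigma^2$ to get the third.
\end{proof}

\subsection{Complex multiplication}\label{SubsecCM}

Fix a square root $\sqrt{e}$ and put
\[
\varphi=\sqrt{e}\,\sigma/\sigma_0=\sqrt{e}\,h/h_0,\qquad x=\varphi^4=e^2/\wp^2.
\]
The zeros of $\varphi$ form the lattice $\cO$, and its poles form the coset $(1+i)/2+\cO$. From $\varphi^2=e/\wp$ and (\ref{EqnWeierstrass}) we get $(\varphi')^2=e(1-\varphi^4)$. Since $\varphi(0)=0$ and $\varphi'(0)=\sqrt{e}$, it follows that $\varphi(u)=\sinl(\sqrt{e}\,u)$, where $\sinl$ is the lemniscatic sine. The multiplication formulas of Abel and Eisenstein thus take the following form.

\begin{prop}[{\cite[Theorems 15.4.4 and 15.4.8]{Cox}}]\label{PropEisenstein}
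Let $\alpha\in\cO$ be odd. There are a unit $\varepsilon_\alpha\in\cO^\times$ and coprime polynomials $P_\alpha,Q_\alpha\in\cO[X]$, with $P_\alpha$ monic of degree $(\Nm(\alpha)-1)/4$ and $Q_\alpha(0)=1$, such that
\[
\varphi(\alpha u)=\varepsilon_\alpha\,\varphi(u)\,\frac{P_\alpha(x(u))}{Q_\alpha(x(u))}.
\]
If $\alpha$ is a primary prime element, then $P_\alpha$ is an Eisenstein polynomial at $\alpha$ and $P_\alpha(0)=\alpha$.
\end{prop}

We need a similar formula for $h_0$.

\begin{lem}\label{LemMultH}
For every odd $\alpha\in\cO$ there is $R_\alpha\in K[X]$ such that
\[
h_0(\alpha u)=h_0(u)^{\Nm(\alpha)}R_\alpha(x(u))\qquad\text{whenever }h_0(u)\neq0.
\]
\end{lem}
\begin{proof}
Put $R(u)=\sigma_0(\alpha u)/\sigma_0(u)^{\Nm(\alpha)}=h_0(\alpha u)/h_0(u)^{\Nm(\alpha)}$. For $w\in\cO$, the element $\alpha w$ is congruent to $w$ or $iw$ modulo $2\cO$. As $\Nm(\alpha)$ is odd, Lemma \ref{LemQuasi} shows that $R$ is $\cO$-periodic. It also satisfies $R(iu)=R(u)$, so it is a rational function of $\wp^2$. Its poles are among the zeros of $\wp$, and hence it is a polynomial in $x$.

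Put $v=\sqrt{e}\,u$. By (\ref{EqnWeierstrass}), as a function of $v$ the quotient $\wp/e$ is the Weierstrass function with invariants $g_2=4$ and $g_3=0$, and $\sqrt{e}\,\sigma$ is the corresponding sigma function. Their expansions in $v$ have rational coefficients. Thus
\[
\sigma_0\in1+v^4\bQ[[v^4]],\qquad x\in v^4+v^8\bQ[[v^4]].
\]
This gives $R\in K[[v^4]]=K[[x]]$, so the polynomial has coefficients in $K$.
\end{proof}

\section{A quartic identity}\label{SecIdentity}

Throughout this section $z\in\bC$ is arbitrary.

\subsection{Definition of the series}

Put $\zeta=\exp(\pi i/4)$ and $\delta=1+i$. For an odd integer $a$, put $\chi(a)=(-1)^{(a-1)/2}$. For $\lambda\in\cO$, put
\[
m(\lambda)=\re(\lambda)\im(\lambda)\in\bZ.
\]
Note that $m(i\lambda)=-m(\lambda)$, and that $m(\lambda)$ is odd exactly when $\lambda\equiv\delta\bmod2\cO$. In this section all congruences are modulo $2\cO$, and we represent $\cO/2\cO$ by $\{0,1,i,\delta\}$.

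\begin{dfn}\label{DefSeries}
We put
\begin{align*}
A_z&=\sum_{\lambda\equiv0}\zeta^{-m(\lambda)}\,h_0(\lambda z)\,q^{\Nm(\lambda)},\\
B_z&=\sum_{\lambda\equiv0}\zeta^{-m(\lambda)}\,h_1(\lambda z)\,q^{\Nm(\lambda)},\\
C_z&=\sum_{\lambda\equiv1}\chi(\re\lambda)\,\zeta^{-m(\lambda)}\,h(\lambda z)\,q^{\Nm(\lambda)},\\
D_z&=\sum_{\lambda\equiv\delta}\chi(\im\lambda)\,\zeta^{-m(\lambda)}\,h(\lambda z)\,q^{\Nm(\lambda)}.
\end{align*}
\end{dfn}

These series converge absolutely for $|q|<1$, and
\begin{equation}\label{EqnLeading}
A_z=1+O(q^4),\qquad B_z=1+O(q^4),\qquad C_z=2h(z)q+O(q^5).
\end{equation}

\begin{lem}\label{LemVanish}
We have $D_z=0$.
\end{lem}
\begin{proof}
Let $\lambda=a+bi$ with $a,b$ odd, so that $i\lambda=-b+ai$. By (\ref{EqnRotation}), the term of index $i\lambda$ equals the term of index $\lambda$ multiplied by
\[
\chi(a)\chi(b)\,\zeta^{2ab}\cdot i=\chi(ab)\,i^{ab+1}=-1.
\]
Hence $D_z=-D_z$.
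\end{proof}

\subsection{Squares of the series}

For $c\in\cO/2\cO$, define
\[
S_c=\sum_{\xi\equiv c}i^{-m(\xi)}S(\xi z)\,q^{2\Nm(\xi)},\qquad
T_c=\sum_{\xi\equiv c}i^{-m(\xi)}T(\xi z)\,q^{2\Nm(\xi)}.
\]
The substitution $\xi\mapsto i\xi$ fixes the classes $0$ and $\delta$, and exchanges the classes $1$ and $i$. It changes the sign of $i^{-m(\xi)}$ if $\xi\equiv\delta$, and preserves it otherwise. By (\ref{EqnRotation}) we obtain
\begin{equation}\label{EqnSymmetry}
S_0=0,\qquad T_\delta=0,\qquad S_i=-S_1,\qquad T_i=T_1.
\end{equation}

\begin{lem}\label{LemSquares}
We have
\begin{align*}
A_z^2&=(T_0^2+2T_1^2)+e^2(2S_1^2+S_\delta^2),& C_z^2&=2(S_1T_0+S_\delta T_1),\\
B_z^2&=(T_0^2+2T_1^2)-e^2(2S_1^2+S_\delta^2),& D_z^2&=2(S_\delta T_0-2S_1T_1).
\end{align*}
\end{lem}
\begin{proof}
Each square is a sum over the pairs $(\lambda,\lambda')$ with $\lambda\equiv\lambda'\equiv\nu$, for a fixed class $\nu$. The formulas $\lambda=\xi+\eta$ and $\lambda'=\xi-\eta$ put these pairs in bijection with the pairs $(\xi,\eta)\in\cO^2$ such that $\eta\equiv\xi+\nu$. Under this bijection,
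\[
\Nm(\lambda)+\Nm(\lambda')=2\Nm(\xi)+2\Nm(\eta),\qquad
\zeta^{-m(\lambda)-m(\lambda')}=i^{-m(\xi)}\,i^{-m(\eta)}.
\]
When $\nu=1$ we have $\chi(\re\lambda)\chi(\re\lambda')=(-1)^{\re\xi-1}$. When $\nu=\delta$ we have $\chi(\im\lambda)\chi(\im\lambda')=(-1)^{\im\xi-1}$. Apply Lemma \ref{LemAddition} with $u=\xi z$ and $v=\eta z$, and group the terms by the class $c$ of $\xi$. This gives
\begin{align*}
A_z^2&=\sum_c\,(T_c^2+e^2S_c^2),\\
B_z^2&=\sum_c\,(T_c^2-e^2S_c^2-2eS_cT_c),\\
C_z^2&=\sum_c\,(-1)^{\re c-1}(S_cT_{c+1}-T_cS_{c+1}),\\
D_z^2&=\sum_c\,(-1)^{\im c-1}(S_cT_{c+\delta}-T_cS_{c+\delta}).
\end{align*}
Now use (\ref{EqnSymmetry}). We have $\sum_cS_cT_c=0$, and the formulas for $A_z^2$ and $B_z^2$ follow. For $c=0,1,i,\delta$ in this order, the terms of $C_z^2$ are
\[
S_1T_0,\quad S_1T_0,\quad S_\delta T_1,\quad S_\delta T_1,
\]
and those of $D_z^2$ are
\[
S_\delta T_0,\quad -2S_1T_1,\quad -2S_1T_1,\quad S_\delta T_0.
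\]
Adding them gives the other two formulas.
\end{proof}

\begin{thm}\label{ThmIdentity}
For every $z\in\bC$ we have
\[
A_z^4-B_z^4=2e^2C_z^4.
\]
\end{thm}
\begin{proof}
By Lemma \ref{LemSquares},
\begin{align*}
A_z^4-B_z^4&=4e^2(T_0^2+2T_1^2)(2S_1^2+S_\delta^2)\\
&=4e^2\left(2(S_1T_0+S_\delta T_1)^2+(S_\delta T_0-2S_1T_1)^2\right)\\
&=2e^2C_z^4+e^2D_z^4.
\end{align*}
The last term vanishes by Lemma \ref{LemVanish}.
\end{proof}

\section{Values at division points}\label{SecDivision}

In this section we fix a prime $p\equiv1\bmod4$ and a primary element $\varpi\in\cO$ of norm $p$. We put
\[
z=\bar{\varpi}/\varpi,\qquad n=(p-1)/4.
\]

\subsection{The division field}

The point $z$ generates the $\cO$-module $\varpi^{-1}\cO/\cO$, which has odd order $p$. Hence, for $\lambda\in\cO$, we have $h_0(\lambda z)\neq0$ and $\varphi(\lambda z)$ is finite. Moreover $\varphi(\lambda z)=0$ if and only if $\varpi\mid\lambda$.

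\begin{dfn}
We put $x_\varpi=x(z)\in\bC^\times$ and $K_\varpi=K(x_\varpi)$.
\end{dfn}

Let $\alpha\in\cO$ be odd. Since $P_\alpha$ and $Q_\alpha$ are coprime, $\varphi(z)\neq0$ and $\varphi(\alpha z)$ is finite, we have $Q_\alpha(x_\varpi)\neq0$. Proposition \ref{PropEisenstein} then yields
\begin{equation}\label{EqnPhiRatio}
\varphi(\alpha z)/\varphi(z)\in K_\varpi\qquad(\alpha\ \text{odd}).
\end{equation}

\begin{lem}\label{LemField}
The extension $K_\varpi/K$ is abelian of degree $n$, and
\[
(-1)^n\varpi\in x_\varpi^n\,(K_\varpi^\times)^4.
\]
\end{lem}
\begin{proof}
Choose odd representatives $\alpha_1,\ldots,\alpha_n$ of $(\cO/\varpi\cO)^\times$ modulo the image of $\cO^\times$. Since $\varphi(\varpi\alpha_jz)=0$ and $\varphi(\alpha_jz)\neq0$, each $x(\alpha_jz)$ is a root of $P_\varpi$. We have $x(u)=x(u')$ only if $u'\in\cO^\times u+\cO$. So these $n$ roots are distinct, and they are all the roots of $P_\varpi$.

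The Eisenstein polynomial $P_\varpi$ is irreducible over $K$, so $[K_\varpi:K]=n$. By (\ref{EqnPhiRatio}), each of its roots lies in $x_\varpi(K_\varpi^\times)^4$. Thus $K_\varpi/K$ is Galois. The product of the roots is $(-1)^n\varpi$, which gives the displayed relation.

Finally, for odd $\alpha$ we have $x(\alpha u)=r_\alpha(x(u))$ with $r_\alpha\in K(X)$. If two elements of $\Gal(K_\varpi/K)$ send $x(z)$ to $x(\alpha_jz)$ and $x(\alpha_lz)$, then their product in either order sends it to $x(\alpha_j\alpha_lz)$. Hence the Galois group is abelian.
\end{proof}

\subsection{Rationality of the coefficients}

The next lemma is the reason for taking $z=\bar{\varpi}/\varpi$ rather than $1/\varpi$. With this choice the phase in (\ref{EqnQuasiH}) introduces no $p$-th roots of unity.

\begin{lem}\label{LemPeriodic}
Let $f\in\{h,h_0,h_1\}$ and $\lambda,\kappa\in\cO$. Then
\[
f((\lambda+\kappa\varpi)z)=\pm f(\lambda z),
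\]
and the sign is $+$ when $\kappa\in2\cO$.
\end{lem}
\begin{proof}
Apply (\ref{EqnQuasiH}) with $u=\lambda z$ and $w=\kappa\bar{\varpi}$. The product $\bar{w}u=\bar{\kappa}\lambda\bar{\varpi}$ lies in $\cO$. If $\kappa\in2\cO$, then both $w$ and $\bar{w}u$ lie in $2\cO$.
\end{proof}

\begin{lem}\label{LemValues}
For every $\lambda\in\cO$ we have $h_0(\lambda z)\in K_\varpi$. For every odd $\lambda\in\cO$ we have $\sqrt{e}\,h(\lambda z)\in\varphi(z)K_\varpi$.
\end{lem}
\begin{proof}
By Lemma \ref{LemPeriodic}, we have $h_0(\varpi z)=\pm1$ and $h_0((1+2\varpi)z)=h_0(z)$. Applying Lemma \ref{LemMultH} to the odd elements $\varpi$ and $1+2\varpi$, we obtain
\[
h_0(z)^p\in K_\varpi^\times,\qquad h_0(z)^{\Nm(1+2\varpi)-1}\in K_\varpi^\times.
\]
The second exponent is $4p+4\re\varpi$. It is prime to $p$, because $0<|\re\varpi|<p$. Therefore $h_0(z)\in K_\varpi$.

For arbitrary $\lambda$, choose an odd $\alpha\equiv\lambda\bmod\varpi$. Then
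\[
h_0(\lambda z)=\pm h_0(\alpha z)=\pm h_0(z)^{\Nm(\alpha)}R_\alpha(x_\varpi)\in K_\varpi.
\]
The second assertion follows from $\sqrt{e}\,h=\varphi h_0$ and (\ref{EqnPhiRatio}).
\end{proof}

\begin{prop}\label{PropRational}
Put $C_z^*=\sqrt{e}\,C_z/\varphi(z)$. Then $A_z$, $B_z$ and $C_z^*$ are modular forms of weight one for $\Gamma_1(256p^2)$ with coefficients in $K_\varpi$, and
\begin{equation}\label{EqnTwisted}
A_z^4-B_z^4=2x_\varpi(C_z^*)^4.
\end{equation}
\end{prop}
\begin{proof}
In Definition \ref{DefSeries}, the congruence conditions and the factors $\chi(\re\lambda)$ and $\zeta^{-m(\lambda)}$ are periodic modulo $8\cO$. The remaining factors are periodic modulo $2\varpi\cO$ by Lemma \ref{LemPeriodic}. Modularity thus follows from Lemma \ref{LemHecke} with $M=8p$. Since $\varphi(z)^4=x_\varpi$, Theorem \ref{ThmIdentity} gives (\ref{EqnTwisted}).

If $\lambda\equiv0$ or $1\bmod2\cO$, then $m(\lambda)$ is even and $\zeta^{-m(\lambda)}\in K$. Hence Lemma \ref{LemValues} shows that $A_z$ and $C_z^*$ lie in $K_\varpi[[q]]$. By (\ref{EqnTwisted}), we have $B_z^4\in1+qK_\varpi[[q]]$. As $B_z$ has constant term $1$, it is obtained from $B_z^4$ by the binomial series with exponent $1/4$. So it lies in $K_\varpi[[q]]$ as well.
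\end{proof}

\section{Modular twists of the Fermat quartic}\label{SecMain}

For a nonzero element $c$ of a field of characteristic zero, we denote by $V_c$ the smooth plane quartic
\[
V_c:\quad X^4-Y^4=cZ^4.
\]
It has genus three. Multiplying $c$ by a fourth power does not change its isomorphism class.

\subsection{Construction of the coverings}

\begin{thm}\label{ThmParam}
Let $p\equiv1\bmod4$ be a prime and let $\varpi\in\cO$ be a primary element of norm $p$. Then $K_\varpi/K$ is abelian of degree $(p-1)/4$, and there is a nonconstant morphism
\[
X_1(256p^2)_{K_\varpi}\to V_{2x_\varpi}
\]
over $K_\varpi$. If $p\equiv5\bmod16$, then $V_{2x_\varpi}$ is isomorphic to $V_{-2\varpi}$ over $K_\varpi$.
\end{thm}
\begin{proof}
The first assertion is contained in Lemma \ref{LemField}. Put $z=\bar{\varpi}/\varpi$. By Proposition \ref{PropRational} and Lemma \ref{LemQExp}, the quotients $B_z/A_z$ and $C_z^*/A_z$ are rational functions on $X_1(256p^2)_{K_\varpi}$. By (\ref{EqnTwisted}), the map $(A_z:B_z:C_z^*)$ takes values in $V_{2x_\varpi}$. It is nonconstant, since (\ref{EqnLeading}) gives
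\[
C_z^*/A_z=2h_0(z)q+O(q^5)\qquad\text{with }h_0(z)\neq0.
\]

If $p\equiv5\bmod16$, then $(p-1)/4\equiv1\bmod4$. In this case Lemma \ref{LemField} says that $-\varpi\in x_\varpi(K_\varpi^\times)^4$, which proves the last assertion.
\end{proof}

\begin{exmp}
Let $p=5$ and $\varpi=-1+2i$. Then $P_\varpi=X+\varpi$, so $x_\varpi=1-2i$ and $K_\varpi=K$. Lemma \ref{LemAddition} with $u=v=z$ gives $h_0(2z)=(2-2i)h_0(z)^4$. Since $2\equiv-i\bmod\varpi$, we also have $h_0(2z)=\pm h_0(z)$. The only nonzero solutions in $K$ are $h_0(z)=\pm(1-i)/2$, and hence $h_0(2z)=-(1-i)/2$. We find
\[
A_z=1-(2-2i)q^4+\cdots,\qquad B_z=1-2iq^4+\cdots,\qquad C_z^*=\pm(1-i)q+\cdots.
\]
These forms map $X_1(6400)$ onto $X^4-Y^4=(2-4i)Z^4$ over $\bQ(i)$.
\end{exmp}

\subsection{Distinguishing the twists}

\begin{lem}\label{LemFlex}
Let $k$ be a field of characteristic zero containing a primitive eighth root of unity, and let $c,c'\in k^\times$. If $V_c$ and $V_{c'}$ are isomorphic over $k$, then $k(\sqrt[4]{c})=k(\sqrt[4]{c'})$ inside an algebraic closure of $k$.
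\end{lem}
\begin{proof}
The smallest extension of $k$ over which all Weierstrass points of a curve are rational depends only on the $k$-isomorphism class of the curve. On a smooth plane quartic, the Weierstrass points are the flexes. The Hessian of $X^4-Y^4-cZ^4$ is a nonzero multiple of $(XYZ)^2$. So the flexes of $V_c$ are the points
\[
(a:1:0),\quad(b:0:1),\quad(0:b':1)\qquad\text{with}\quad a^4=1,\ b^4=c,\ (b')^4=-c.
\]
Since $-1$ is a fourth power in $k$, their coordinates generate $k(\sqrt[4]{c})$.
\end{proof}

\subsection{The counterexamples}

Let $\cP$ be the set of primes $p\equiv5\bmod16$. It is infinite by Dirichlet's theorem. For each $p\in\cP$, choose one primary element $\varpi_p$ of norm $p$, and let $k_0$ be the composite of the fields $K_{\varpi_p}$. Each of them is abelian of odd degree over $K$. Thus $k_0\subseteq K^{\odd}$, and every finite subextension of $k_0/K$ is Galois of odd degree.

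\begin{thm}\label{ThmRational}
Put
\[
k=k_0\left(\sqrt[4]{-1},\ \sqrt[4]{2},\ \sqrt[4]{\bar{\varpi}_p}\ \ (p\in\cP)\right).
\]
Then $k/K$ is abelian. The curves $X^4+Y^4=pZ^4$, for $p\in\cP$, are $k$-modular and pairwise non-isomorphic over $k$.
\end{thm}
\begin{proof}
Since $K$ contains the fourth roots of unity, $k$ is a composite of abelian extensions of $K$.

Let $p\in\cP$. The elements $-1$, $2$ and $\bar{\varpi}_p$ are fourth powers in $k$. Hence the curve $X^4+Y^4=pZ^4$ is isomorphic over $k$ to $V_p$, and $V_p$ is isomorphic over $k$ to $V_{-2\varpi_p}$. The latter is $k$-modular by Theorem \ref{ThmParam}.

Suppose that $V_p$ and $V_{p'}$ are isomorphic over $k$ for distinct $p,p'\in\cP$. By Lemma \ref{LemFlex}, we have $\sqrt[4]{p}\in k(\sqrt[4]{p'})$. So $\sqrt[4]{p}$ lies in a composite $L_0L_1$, where $L_0$ is a finite subextension of $k_0/K$, and $L_1$ is generated over $K$ by fourth roots of $-1$, $2$, $p'$ and finitely many of the elements $\bar{\varpi}_\ell$ with $\ell\in\cP$. All these elements are units at the odd prime $\varpi_p$. Hence $L_1/K$ is unramified at $\varpi_p$. Since $L_0L_1/L_1$ is Galois of odd degree, the ramification index of $\varpi_p$ in $L_0L_1$ is odd. But $X^4-p$ is an Eisenstein polynomial at $\varpi_p$, so this index is divisible by $4$. This is a contradiction.
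\end{proof}

\begin{thm}\label{ThmOdd}
Let $k$ be a finitely generated field extension of $K^{\odd}$. Then the curves $V_{-2\varpi_p}$, for $p\in\cP$, are $k$-modular and represent infinitely many $k$-isomorphism classes.
\end{thm}
\begin{proof}
The curves are $k$-modular by Theorem \ref{ThmParam}, because $k_0\subseteq k$. Suppose that they represent only finitely many classes. Applying Lemma \ref{LemFlex} over $k(\sqrt[4]{-1},\sqrt[4]{2})$, we find a finite extension $k'/k$ which contains the field
\[
L=K\left(\sqrt[4]{\varpi_p}\ \ (p\in\cP)\right).
\]
As $k'/K^{\odd}$ is finitely generated, its algebraic subextension $LK^{\odd}/K^{\odd}$ is finite.

On the other hand, $L/K$ is ramified at every $\varpi_p$, so it is infinite. Its finite subextensions have $2$-power degree, so it is linearly disjoint from $K^{\odd}$ over $K$. Hence $LK^{\odd}/K^{\odd}$ is infinite, a contradiction.
\end{proof}

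\begin{cor}\label{CorNumberFields}
For every integer $r$, there is a number field $E$ with at least $r$ pairwise non-isomorphic $E$-modular curves of genus three.
\end{cor}
\begin{proof}
Take $r$ of the curves in Theorem \ref{ThmRational}. Their coverings by modular curves are defined over some number field $E\subseteq k$. The curves are pairwise non-isomorphic over $k$, and therefore over $E$.
\end{proof}

\end{document}
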